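\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{{\bf Regularization under diffusion \\ by triangular transport}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan and Lee proved that the Ornstein--Uhlenbeck semigroup improves on Markov's
inequality uniformly in the dimension. They deduced this from a tail bound for all functions
$f:\RR^n\to\RR_+$ such that $\log f(x)+\frac{\beta}{2}\|x\|^2$ is convex.
We give a short deterministic proof of that bound, in the sharp form due to Lehec:
for every $\alpha>1$,
\[
\gamma_n\left(\left\{x : f(x)>\alpha\int f\,d\gamma_n\right\}\right)
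\le \frac{4}{\alpha}\sqrt{\frac{1+\beta}{\log\alpha}}\,.
\]
The earlier proofs rely on stochastic calculus. Ours moves each point along the line
through its image under the Knothe map. It uses only substitution in one variable,
convexity, and H\"older's inequality.
\end{abstract}

\section{Introduction}

Write $\gamma_n$ for the standard Gaussian measure on $\RR^n$, and $\|f\|_1$ for the norm
of $L^1(\gamma_n)$. The Ornstein--Uhlenbeck semigroup acts on this space by
\[
U_tf(x)=\int f\left(e^{-t}x+\sqrt{1-e^{-2t}}\,z\right)d\gamma_n(z)\,.
\]
By Nelson's theorem \cite{Nel73}, $U_t$ improves the integrability of every function in
$L^p(\gamma_n)$ when $p>1$. At $p=1$ that theorem gives no improvement, and for $f\ge 0$
one is left with Markov's bound $\gamma_n(U_tf>\alpha\|f\|_1)\le 1/\alpha$.
The Gaussian case of Talagrand's convolution conjecture \cite{Tal89} predicts that
\begin{equation}\label{eq:conj}
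\gamma_n\left(U_tf>\alpha\|f\|_1\right)\le \frac{C(t)}{\alpha\sqrt{\log\alpha}}
\qquad (t>0,\ \alpha>1)\,,
\end{equation}
with a constant that does not depend on $n$.

Ball, Barthe, Bednorz, Oleszkiewicz, and Wolff \cite{BBBOW13} proved \eqref{eq:conj} with a
dimension-dependent constant and an extra factor $\log\log\alpha$. Eldan and Lee \cite{EL18}
obtained the first dimension-free bound, with an extra factor $\sqrt{\log\log\alpha}$, and
Lehec \cite{Leh16} removed that factor. The last two papers derive their results from a more
general theorem in which the semigroup does not appear. Our purpose is to give an
elementary proof of that theorem.

\subsection{Semi-log-convexity and the tail bound}

For $\beta\ge0$, a function $f:\RR^n\to(0,\infty)$ is {\em $\beta$-semi-log-convex} if
$\log f(x)+\frac{\beta}{2}\|x\|^2$ is convex. Allowing the value $0$ would add only the
zero function, since a convex function $\RR^n\to[-\infty,\infty)$ that equals $-\infty$ at one
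point does so everywhere.

\begin{theorem}\label{thm:main}
Let $\beta\ge0$, and let $f\in L^1(\gamma_n)$ be $\beta$-semi-log-convex. Then for every $\alpha>1$,
\[
\gamma_n\left(f>\alpha\|f\|_1\right)\le\frac{4}{\alpha}\sqrt{\frac{1+\beta}{\log\alpha}}\,.
\]
\end{theorem}

For $\beta\ge1$ and $\alpha\ge e^3$, the right-hand side is at most
$\frac{4\sqrt2}{\alpha}\sqrt{\beta\log\log\alpha/\log\alpha}$, so this contains the main
theorem of Eldan and Lee \cite[Theorem 1.2]{EL18}. It also gives their anti-concentration
of the information content, without the iterated logarithm: if $\|f\|_1=1$ and $X$ has law
$f\,d\gamma_n$, then for $y>0$,
\[
\mathbb P\left(y<\log f(X)\le y+1\right)\le e^{y+1}\gamma_n(f>e^y)\le 4e\sqrt{(1+\beta)/y}\,.
\]

\begin{remark}
The dependence on both $\alpha$ and $\beta$ is optimal. On $\RR$, let $f\,d\gamma_1$ be the normal law
with mean $a$ and variance $1/(1+\beta)$, and put $\alpha=f(a)=\sqrt{1+\beta}\,e^{a^2/2}$.
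Then $f(a+h)=\alpha e^{ah-\beta h^2/2}$, so $f$ is $\beta$-semi-log-convex, and $f>\alpha$ on
$(a,a+1)$ when $a>\beta$. As $a\to\infty$, this interval has Gaussian measure
$(1+o(1))\,\alpha^{-1}\sqrt{(1+\beta)/(4\pi\log\alpha)}$.
\end{remark}

We will twice use the standard fact that mixtures preserve semi-log-convexity. The appendix
recalls its proof.

\begin{lemma}\label{lem:mix}
Let $\nu$ be a non-zero measure, and let $G(x,z)>0$ be measurable in $z$ and
$\beta$-semi-log-convex in $x\in\RR^k$. If $H(x)=\int G(x,z)\,d\nu(z)$ is finite for almost every
$x$, then $H$ is finite everywhere and $\beta$-semi-log-convex.
\end{lemma}

\begin{corollary}\label{cor:OU}
For every non-negative $f\in L^1(\gamma_n)$, inequality \eqref{eq:conj} holds with
$C(t)=4/\sqrt{1-e^{-2t}}$.
\end{corollary}

\begin{proof}
We may assume $\|f\|_1>0$. Put $v=1-e^{-2t}$. Then $U_tf$ is a mixture of the functions
$x\mapsto\exp(-\|z-e^{-t}x\|^2/2v)$, which are $\beta$-semi-log-convex with $1+\beta=1/v$.
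Since $\|U_tf\|_1=\|f\|_1<\infty$, we can apply Lemma~\ref{lem:mix} and then
Theorem~\ref{thm:main} to $U_tf$.
\end{proof}

\medskip
\noindent
{\bf Related work.}
Up to the numerical constant, Theorem~\ref{thm:main} is due to Lehec. His theorem is stated
with $\max(\beta,1)$ in place of $\sqrt{1+\beta}$, but the square root follows from the remark
that closes \cite[Section 4]{Leh16}. The proofs in \cite{EL18,Leh16} construct the F\"ollmer
process and perturb its drift up to a stopping time. They use It\^o's formula, Girsanov's
theorem, the martingale property of the drift, deviation bounds for the error terms, and a sum
over level sets. Gozlan, Madiman, Roberto, and Samson \cite{GMRS19} gave simpler
proofs in two special cases: $n=1$, and $\beta=0$ (through Ehrhard's inequality).

Shaposhnikov \cite{Sha26} recently found a short proof of Corollary~\ref{cor:OU}, with the better
constant $1/\sqrt2$ in place of $4$. It also uses It\^o's formula, Girsanov's theorem, and a
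stopping time. It relies on the function being in the range of the semigroup, and it does not treat
general semi-log-convex functions.

What is new here is the proof. It covers Theorem~\ref{thm:main} in full, with no stochastic
process, no approximation by smooth functions, and no appeal to the theory of optimal
transport. Several of its ideas come from earlier work.
\begin{itemize}
\item Extending a transport beyond its endpoint, and balancing the change of measure against
the growth of $f$, is the strategy of Eldan and Lee.
\item The truncation at height $\alpha$ in \eqref{eq:trunc} is a finite-difference
counterpart of the comparison identity in \cite[Section 2]{Sha26}.
\item The triangular map is that of Knothe \cite{Kno57} and Rosenblatt \cite{Ros52}.
Lemma~\ref{lem:lip} is the one-dimensional case of Caffarelli's contraction theorem
\cite{Caf00}; for a similar direct argument, see \cite[Lemma 5.1]{Gwo26}.
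\item Parts (i) and (ii) of Lemma~\ref{lem:core} are pointwise forms of McCann's displacement
convexity \cite{McC97} and of Talagrand's transport inequality \cite{Tal96}.
\end{itemize}
Everything that we use is proved below.

\subsection{The discrete cube}

Talagrand's original conjecture concerns $\{-1,1\}^n$. Chen \cite{Che25} proved it up to a power
of $\log\log\alpha$. Lu, Guo, and Fang \cite{LGF26} then settled it, building on \cite{Che25} and on work of
Xiang and Zhang \cite{XZ26}, and \cite{Sha26} contains a short martingale proof.
Through the central limit theorem these results give \eqref{eq:conj}, but they make no
assertion about semi-log-convex functions. Our argument applies only to Gaussian space.

\section{Transport, energy, and the Knothe map}

From now on $f$ is $\beta$-semi-log-convex, $\int f\,d\gamma_n=1$, and
\[
\kappa=1+\beta\,,\qquad s_0=\frac{1}{2\sqrt\kappa}\,.
\]
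After an informal overview, we construct the Knothe map in Section~\ref{sec:prelims}.
Section~\ref{sec:main} deduces the theorem from one lemma, which is proved in
Section~\ref{sec:core}.

\subsection{Overview and proof sketch}

Let $A=\{f>\alpha\}$ and $B=\{f\le\alpha\}$. We take a map $T$ that transports $f\,d\gamma_n$ to
$\gamma_n$, and push every point away from its image:
\[
S_s(x)=x+s\,(x-T(x))\,.
\]
Let $D_s$ be the factor by which $S_s$ distorts Gaussian volume. Then $D_0=1$, and $D_{-1}=f$
because $S_{-1}=T$. Since $\log D_s$ is concave in $s$, it follows that $D_s\le\alpha^{-s}$ on $A$
for $s>0$. Now change variables by $S_s$ in the integral of $\min(f,\alpha)$. The contribution of
$A$ drops at rate at least $\alpha\gamma_n(A)\log\alpha$. The total is unchanged, so the
mass that $f\,d\gamma_n$ gives to $S_s(B)$ must grow at least that fast.

But this mass never exceeds $1$, and semi-log-convexity makes it nearly convex in $s$ on an
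interval of length $\sigma\asymp(\kappa\log\alpha)^{-1/2}$. Its initial slope is therefore
$O(1/\sigma)$. Comparing the two rates gives the theorem. The failure of convexity is measured by an
energy $q(x)$, which is typically $O(\log\alpha)$ on $B$. Restricting to $B$ thus does the job of
the stopping time in the stochastic proofs.

\subsection{Formal preliminaries}\label{sec:prelims}

Let $\varphi$ and $\Phi$ be the density and the distribution function of $\gamma_1$.

\begin{lemma}\label{lem:lip}
Let $\rho$ be a $\kappa$-semi-log-convex probability density with respect to Lebesgue measure on
$\RR$, and let $\tau(t)=\Phi^{-1}\big(\int_{-\infty}^t\rho\big)$. Then $\tau$ is $C^1$, and
$\tau'=\rho/\varphi(\tau)$ takes values in $(0,\sqrt\kappa\,]$.
\end{lemma}

\begin{proof}
Since $\rho$ is positive and continuous, only the upper bound needs proof. Fix $t$ and put $z=\tau(t)$.
By convexity, there is a $b\in\RR$ such that $\rho(t+h)\ge\rho(t)e^{bh-\kappa h^2/2}$ for all $h$.
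On one of the half-lines $\{h\ge0\}$, $\{h\le0\}$ we have $bh\ge-\sqrt\kappa\,zh$, and there
\[
\rho(t+h)\ \ge\ \rho(t)\,e^{-\sqrt\kappa zh-\kappa h^2/2}\ =\ \tau'(t)\,\varphi(z+\sqrt\kappa\,h)\,.
\]
Integrating over this half-line gives $p\ge\tau'(t)\,p/\sqrt\kappa$, where $p=1-\Phi(z)$ in the
first case and $p=\Phi(z)$ in the second.
\end{proof}

Let $f_k(x_1,\dots,x_k)$ be the integral of $f$ against $\gamma_{n-k}$ in the last $n-k$ variables,
so that $f_0=1$ and $f_n=f$. By Lemma~\ref{lem:mix}, each $f_k$ is finite and $\beta$-semi-log-convex.
Hence, for fixed $x_1,\dots,x_{k-1}$,
\[
\rho_k(t)=\frac{f_k(x_1,\dots,x_{k-1},t)}{f_{k-1}(x_1,\dots,x_{k-1})}\,\varphi(t)
\]
is a $\kappa$-semi-log-convex probability density. The {\em Knothe map} $T=(T_1,\dots,T_n)$ and its
diagonal derivatives are
\[
T_k(x)=\Phi^{-1}\left(\int_{-\infty}^{x_k}\rho_k(t)\,dt\right),\qquad
\lambda_k(x)=\frac{\partial T_k}{\partial x_k}(x)=\frac{\rho_k(x_k)}{\varphi(T_k(x))}\,.
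\]
Both $T_k$ and $\lambda_k$ are Borel functions of $x_1,\dots,x_k$ alone. By Lemma~\ref{lem:lip}, and
because the product of the $\rho_k(x_k)$ telescopes,
\begin{equation}\label{eq:knothe}
0<\lambda_k\le\sqrt\kappa
\qquad\text{and}\qquad
f(x)=\prod_{k=1}^n\lambda_k(x)\,\frac{\varphi(T_k(x))}{\varphi(x_k)}\,.
\end{equation}

\subsection{Proof of the main theorem}\label{sec:main}

The next lemma records what we need from the perturbations.

\begin{lemma}\label{lem:core}
For $s\in[-\frac12,s_0]$ there are Borel maps $S_s:\RR^n\to\RR^n$ and $D_s:\RR^n\to(0,\infty)$,
with $S_0=\mathrm{Id}$ and $D_0=1$, such that
\begin{equation}\label{eq:change}
\int (g\circ S_s)\,D_s\,d\gamma_n=\int g\,d\gamma_n\qquad\text{for every Borel } g\ge0\,.
\end{equation}
Moreover, with $F_s=(f\circ S_s)\,D_s$, there is a function $q\ge0$ such that at every point of $\RR^n$:
\begin{enumerate}
\item[{\rm (i)}] $D_s\le f^{-s}$ for $s\in[0,s_0]$;
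\item[{\rm (ii)}] $\sqrt f\,e^{q/8}\le D_{-1/2}$;
\item[{\rm (iii)}] $s\mapsto\log F_s+2\kappa qs^2$ is convex on $[0,s_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $y=\log\alpha$. We may assume $y\ge3$, since otherwise Markov's inequality is stronger. Define
\[
A=\{f>\alpha\}\,,\qquad B=\{f\le\alpha\}\,,\qquad m=\int_Bf\,d\gamma_n\in(0,1]\,,\qquad
\sigma=\frac{1}{4\sqrt{\kappa y}}\le s_0\,.
\]
Let $\theta\in(0,\frac12]$ and $s=\theta\sigma$. Apply \eqref{eq:change} to $g=\min(f,\alpha)$, and
then use (i) on $A$:
\begin{equation}\label{eq:trunc}
m+\alpha\gamma_n(A)=\int\min(F_s,\alpha D_s)\,d\gamma_n
\le\int_BF_s\,d\gamma_n+\alpha^{1-s}\gamma_n(A)\,.
\end{equation}

We now bound the integral over $B$. On $B$, part (ii) gives $e^{q/8}\le\sqrt\alpha\,D_{-1/2}/f$.
Using (iii) between $0$ and $\sigma$, where $F_0=f$ and $2\kappa\sigma^2=1/(8y)$, we get on $B$
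\[
F_s\ \le\ f^{1-\theta}F_\sigma^{\theta}\,e^{\theta q/(8y)}
\ \le\ e^{\theta/2}\,f^{1-\theta-\theta/y}\,F_\sigma^{\theta}\,D_{-1/2}^{\theta/y}\,.
\]
The last three exponents are positive and sum to $1$. By \eqref{eq:change}, both $F_\sigma$ and
$D_{-1/2}$ have integral $1$. So H\"older's inequality gives
$\int_BF_s\,d\gamma_n\le e^{\theta/2}m^{1-\theta-\theta/y}$, and \eqref{eq:trunc} becomes
\[
\alpha\gamma_n(A)\left(1-e^{-\theta\sigma y}\right)\le e^{\theta/2}m^{1-\theta-\theta/y}-m\,.
\]
Divide by $\theta$ and let $\theta\to0$. Since $m\log\frac1m\le\frac1e$ and $y\ge 3$,
\[
\alpha\gamma_n(A)\,\sigma y\ \le\ \frac m2+\left(1+\frac1y\right)m\log\frac1m
\ \le\ \frac12+\frac{4}{3e}\ <\ 1\,.
\]
As $1/(\sigma y)=4\sqrt{\kappa/y}$, this is the required bound.
\end{proof}

\section{Perturbing the Knothe map}\label{sec:core}

It remains to prove Lemma~\ref{lem:core}. We first define the maps and check \eqref{eq:change}.
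Parts (i)--(iii) then follow from a single second derivative.

\subsection{The perturbations}

Write $u=x-T(x)$ and $a_k=1-\lambda_k(x)$. For $s\in[-1,s_0]$, define
\[
S_s(x)=x+su\,,\qquad
D_s(x)=\prod_{k=1}^n(1+sa_k)\,\frac{\varphi(x_k+su_k)}{\varphi(x_k)}\,.
\]
Since $1+sa_k=(1+s)-s\lambda_k$ and $0<\lambda_k\le\sqrt\kappa$, we have
\begin{equation}\label{eq:factor}
0<1+sa_k\le\sqrt\kappa\quad\text{for } s\in[-1,0]\,,\qquad\quad
1+sa_k\ge\tfrac12\quad\text{for } s\in[-\tfrac12,s_0]\,.
\end{equation}

Fix $s\in[-\frac12,s_0]$. The $k$th coordinate of $S_s(x)$ depends only on $x_1,\dots,x_k$. As a
function of $x_k$ it is $C^1$ with derivative $1+sa_k\ge\frac12$, so it is an increasing bijection
of $\RR$. Now write the left side of \eqref{eq:change} as
\[
\int_{\RR^n} g(x+su)\prod_{k=1}^n\varphi(x_k+su_k)\,(1+sa_k)\,dx\,,
\]
and substitute $z_k=x_k+su_k$ for $k=n,n-1,\dots,1$ in turn, using Tonelli's theorem.
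The result is $\int g\,d\gamma_n$, which proves \eqref{eq:change}.

\subsection{Convexity and the change of measure}

Fix $x$, and for $s\in[-1,s_0]$ let
\[
\ell(s)=\log D_s(x)=\sum_{k=1}^n\log(1+sa_k)-s\langle x,u\rangle-\frac{s^2}{2}\|u\|^2\,.
\]
Then $\ell(0)=0$, and $\ell(-1)=\log f(x)$ by \eqref{eq:knothe}. We compute $\ell''$ and define the energy $q$:
\[
-\ell''(s)=\|u\|^2+\sum_{k=1}^n\frac{a_k^2}{(1+sa_k)^2}\,,\qquad\quad
q=\|u\|^2+\frac1\kappa\sum_{k=1}^na_k^2\,.
\]

\begin{proof}[Proof of {\rm (i)--(iii)}]
(i) The function $\ell$ is concave, so for $s\ge0$ we have
$\ell(s)\le s\,(\ell(0)-\ell(-1))=-s\log f(x)$.

(ii) On $[-1,0]$, the first bound in \eqref{eq:factor} gives $-\ell''\ge q$. Thus $\ell(s)+qs^2/2$ is
concave there. Comparing its value at $-\frac12$ with its values at the endpoints gives
$\ell(-\frac12)\ge\frac12\log f(x)+\frac q8$.

(iii) On $[0,s_0]$, the second bound in \eqref{eq:factor} gives
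\[
-\ell''(s)+\beta\|u\|^2\le\kappa\|u\|^2+4\sum_{k=1}^na_k^2\le4\kappa q\,.
\]
So $\ell(s)-\frac\beta2\|u\|^2s^2+2\kappa qs^2$ is convex there. By semi-log-convexity,
$\log f(x+su)+\frac\beta2\|u\|^2s^2$ is also convex in $s$. The sum of these two functions is
$\log F_s(x)+2\kappa qs^2$.
\end{proof}

This completes the proof of Lemma~\ref{lem:core}, and hence of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma \ref{lem:mix}}

\begin{proof}
Multiplying $G$ by $e^{\beta\|x\|^2/2}$ reduces the claim to the case $\beta=0$. Then, for
$\theta\in(0,1)$, H\"older's inequality gives
\[
H((1-\theta)x+\theta x')\le\int G(x,z)^{1-\theta}G(x',z)^{\theta}\,d\nu(z)
\le H(x)^{1-\theta}H(x')^{\theta}\,.
\]
Since $H$ is finite almost everywhere, every point is the midpoint of two points at which $H$ is
finite. Hence $H$ is finite everywhere. It is positive because $\nu\neq0$, and the same inequality
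shows that $\log H$ is convex.
\end{proof}

\end{document}
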